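# The algebraic Whitehead conjecture on every page of the Adams spectral sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konovalov's algebraic Whitehead theorem says that the Adams $E_1$-terms of the Goodwillie layers of a sphere form a complex that is exact beyond its first term. He conjectured that its differential anticommutes with the Adams differential. We prove this conjecture at all primes, and show that the complex exists on every Adams page and converges to the topological Goodwillie complex. For the circle we prove exactness on every page. For higher spheres we show that exactness fails on every page after the first. We also obtain a spectral sequence from stable to unstable Ext, and show that it need not degenerate.

## 1. Introduction

Fix a prime $p$ and an integer $l\ge 0$, even if $p$ is odd. Homology has $\mathbb F_p$ coefficients. Spectra and homotopy groups are localized at $p$. Put
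$$X_h=\Sigma^{-1}\mathbb D_{p^h}(S^{l+1}),\qquad h\ge0 .$$
These are the only nontrivial layers of the looped Goodwillie tower of $S^{l+1}$ [AM]. The first Goodwillie differential is therefore a homomorphism $\Delta:\pi_tX_h\to\pi_{t-1}X_{h+1}$. In general it is not induced by a map of spectra.

Write $E_r^{s,t}(Y)$ for the Adams spectral sequence in filtration $s$ and **stem** $t$, and $F^s$ for the Adams filtration. The first page is the lambda complex $E_1^s(Y)=H_*Y\otimes\Lambda^s$, with differential $\delta$.

### Previous results

Konovalov [K] showed that the Goodwillie spectral sequence of the free simplicial restricted Lie algebra on a class of degree $l$ begins with a complex
$$E_1^{s,t}(X_0)\xrightarrow{d}E_1^{s-1,t-1}(X_1)\xrightarrow{d}E_1^{s-2,t-2}(X_2)\xrightarrow{d}\cdots .$$
His main theorem says that this complex is exact at every $h\geq1$. Its kernel at $h=0$ is the unstable lambda complex $\Lambda(l+1)$.

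That theorem does not involve $\delta$. His *Lin–Nishida conjecture* [K, §8.3] asserts that $d\delta+\delta d=0$. He records it as known for $h=0$, $s=1$, and, by Lin [Li], for $h=0$, $p=2$.

Nervo [Ne] has recently described a related expectation. The Goodwillie maps should lift to Adams spectral sequences, and the resulting algebraic spectral sequence should collapse at its second page to the unstable Adams $E_2$-term.

For the circle there is a second complex, running in the opposite direction. Let $Z_0=\mathbb S$ and $Z_h=SP^{p^h}(\mathbb S)/SP^{p^{h-1}}(\mathbb S)$. When $l=0$ there are equivalences $X_h\simeq\Sigma^{-2h}Z_h$ [AD]. The boundary maps of the symmetric product filtration then give maps $\partial:\Sigma X_{h+1}\to X_h$. The following is known.

- In positive stems the $\partial$-complex of homotopy groups is exact. This is Whitehead's conjecture, proved by Kuhn [Ku1] and Kuhn–Priddy [KP].
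- The same holds for the $\Delta$-complex, by Behrens [Be1] and Kuhn [Ku2].
- Miller [Mi] proved an algebraic analogue of Whitehead's conjecture, generalizing Lin's Kahn–Priddy theorem for Ext.
- Balderrama [Ba] proved an $\mathbb F_2$-synthetic Kahn–Priddy theorem. It concerns the first map $\Sigma X_1\to X_0$.

### New results

**Theorem 1.** *The Lin–Nishida conjecture holds for all $p,l,h,s$. Moreover, $d$ induces maps*
$$d:E_r^{s,t}(X_h)\to E_r^{s-1,t-1}(X_{h+1}),\qquad 1\le r\le\infty,$$
*which anticommute with the Adams differentials. The Goodwillie differential $\Delta$ carries $F^s$ into $F^{s-1}$ and induces $d$ on $E_\infty$.*

Konovalov's theorem can thus be formulated on any page. The next theorem determines exactly when it holds.

**Theorem 2.** *For $1\le r\le\infty$, the complex $(E_r(X_\bullet),d)$ is exact at every $h\ge1$ if and only if $r=1$ or $l=0$. More precisely:*

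**(a)** *Let $l=0$, $n>0$ and $w\ge0$. For every $1\le r\le\infty$ the following sequences are exact:*
$$0\to E_r^{w,n}(X_0)\xrightarrow dE_r^{w-1,n-1}(X_1)\xrightarrow d\cdots\xrightarrow d E_r^{0,n-w}(X_w)\to0,$$
$$0\to F^w\pi_nX_0\xrightarrow{\Delta}F^{w-1}\pi_{n-1}X_1\xrightarrow{\Delta}F^{w-2}\pi_{n-2}X_2\to\cdots .$$
*Here $F^s$ is the whole group for $s\le 0$.*

**(b)** *Both sequences are also exact when their arrows are replaced by the reverse arrows induced by $\partial$.*

**(c)** *If $l>0$ and $r\ge2$, the complex $(E_r(X_\bullet),d)$ is not exact at $h=1$.*

The homotopy sequences with $w=0$ are the theorems of Kuhn, Kuhn–Priddy and Behrens quoted above. We do not use those theorems. In (b), no novelty is claimed for $r=1$, which is a Koszul complex, or for the cases covered by [Li, Mi, Ba].

**Theorem 3.** *There is a convergent spectral sequence*
$$\mathcal E_1^{h,s}=\operatorname{Ext}^s_{\mathcal A}(H^*X_h,\mathbb F_p)\Longrightarrow H^{s+2h}(\Lambda(l+1)),$$
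*whose abutment is the unstable Adams $E_2$-term of $S^{l+1}$. Its differentials $\mathbf d_k:\mathcal E_k^{h,s}\to\mathcal E_k^{h+k,s+1-2k}$ lower the stem by one, and $\mathbf d_1=d$. It degenerates at $\mathcal E_2$ for $S^1$. For $S^2$ at $p=2$ it does not: $\mathbf d_2(h_1d_0)\neq0$.*

This confirms the lifting and the abutment expected in [Ne]. It disproves the collapse at the level of Ext.

To prove Theorem 1, we show that the Goodwillie layers of the mod $p$ lower central series are Adams towers. For the first layer this is the theorem of [6A]. See [BD] for a different link between calculus and the lower central series.

For Theorem 2 we follow Kuhn's strategy of playing the two complexes against each other. The leading-term argument is in the spirit of [Li] and [K].

## 2. Notation and quoted results

All connecting homomorphisms use one sign convention: they commute with composition on the right, as in [K].

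### 2.1 Words

Put $q=2p-2$. A *letter* is an integer $a\ge0$ congruent to $0$ or $-1$ modulo $q$. It indexes a lambda generator $\nu_a$, a Steenrod operation $\mathcal P_a$ and a Dyer–Lashof–Lie operation $Q_a$, of degrees $a$, $a+1$ and $a-1$.

| | $\nu_a$ | $\mathcal P_a$ | $Q_a$ |
|---|---|---|---|
| $p=2$ | $\lambda_a$ | $Sq^{a+1}$ | $\overline{Q^a}$ |
| $p$ odd, $a=qi-1$ | $\lambda_i$ | $P^i$ | $\overline{\beta Q^i}$ |
| $p$ odd, $a=qi$ | $\mu_i$ | $\beta P^i$ | $\overline{Q^i}$ |

For a word $J=(a_1,\dots,a_h)$ put
$$\nu_J=\nu_{a_1}\cdots\nu_{a_h},\qquad \mathcal P_J=\mathcal P_{a_h}\cdots\mathcal P_{a_1},\qquad Q_J=Q_{a_h}\cdots Q_{a_1}.$$
Call $J$ *admissible* if $a_{k+1}\le pa_k$ for all $k$, and *ascending* if $a_{k+1}>pa_k$ for all $k$.

The admissible $\nu_J$ form a basis of $\Lambda$. Those with $a_1\le(p-1)l$, together with $1$, span $\Lambda(l+1)$. The ascending $\mathcal P_J$ form the Serre–Cartan basis of the Steenrod algebra $\mathcal A$.

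For pairs with $a+b=a'+b'$ we use two conditions:
$$\textbf{(I)}\quad b'>pa\ \text{ and }\ pa'\ge b,\qquad\qquad \textbf{(II)}\quad b'>pa\ge b.$$
We need only the following features of the quadratic relations.

- **(Λ)** If $b>pa$, then $\nu_a\nu_b$ is a linear combination of products $\nu_{a'}\nu_{b'}$ satisfying (I). These products are admissible.
- **(A)** If $b'\le pa'$, then $\mathcal P_{b'}\mathcal P_{a'}$ is a linear combination of products $\mathcal P_b\mathcal P_a$ satisfying (I). Here $a=-1$ is allowed, with $\mathcal P_{-1}=1$.
- **(Q)** If $b\le pa$, then $Q_bQ_a$ is a linear combination of products $Q_{b'}Q_{a'}$ satisfying (II). Also $Q_0=0$. These hold on classes of nonnegative degree [K, §8.2].

In (Λ) and (A), condition (I) says that the binomial coefficient $\binom uv$ in the usual relation has $0\le v\le u$.

### 2.2 The lower central series

For a pointed simplicial set $K$, let $GK\simeq\Omega\Sigma K$ be Milnor's free simplicial group. Let $\Gamma_m$ be the mod $p$ lower central (Zassenhaus) series. It satisfies $\Gamma_m\Gamma_n\subset\Gamma_{mn}$. Put
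$$G_mK=\Gamma_mGK,\qquad L_mK=G_mK/G_{m+1}K=L^r_m(\widetilde{\mathbb F}_pK).$$
Here $L^r_m$ is the weight $m$ part of the free restricted Lie algebra $L^r$.

These are reduced finitary homotopy functors of $K$. We write $P_n\Phi$ for the Taylor tower of such a functor and $\mathbb D_n\Phi$ for its spectrum-valued layers [G]. A short exact sequence of group-valued functors gives a cofibre sequence of layers. We have $X_h=\mathbb D_{p^h}G(S^l)$.

Let $A_m=\mathbb D_1G_m(S^0)$ and $B_m=\mathbb D_1L_m(S^0)$. Then $A_1=\mathbb S$. Each $A_m$ is connective, since $G_m(S^j)$ is trivial below dimension $j$.

The theorem of [6A] (see also [W] for odd $p$) is as follows. The spectrum $B_m$ is contractible unless $m$ is a power of $p$. For $Y$ bounded below and of finite type, $\{A_{p^s}\wedge Y\}_s$ is an Adams tower for $Y$. Its first page is $\pi_*(B_{p^s}\wedge Y)=H_*Y\otimes\Lambda^s$, with
$$\delta(x\otimes\nu)=\sum_a\pm\, x\mathcal P_a\otimes\nu_a\nu\ \pm\ x\otimes\delta\nu. \tag{2.1}$$
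The signs depend only on $a$ and on the parity of $|x|$.

### 2.3 Konovalov's results

Konovalov works over $\overline{\mathbb F}_p$. The functors, classes and formulas below are defined over $\mathbb F_p$, and we use their $\mathbb F_p$-forms.

The forgetful functor from Lie algebras preserves limits and filtered colimits, and $K\mapsto\widetilde{\mathbb F}_pK$ preserves homotopy colimits. So his Taylor tower at $\widetilde{\mathbb F}_pK$ is the direct sum of the Taylor towers of the $L_m$ at $K$.

Put $\mathbf L_n(V)=\mathrm{Lie}_n\otimes_{h\Sigma_n}V^{\otimes n}$. Let $\iota_j$ generate $\Sigma^j\mathbb F_p$, where $j\ge0$ has either parity.

**(K1)** [K, §3.4] The inclusion of multilinear Lie polynomials induces a map to the cross-effect,
$$\ell:L^r(\mathrm{Lie}_n\otimes V_1\otimes\dots\otimes V_n)\to \mathrm{cr}_nL^r(V_1,\dots,V_n).$$
It is $(n+1)k$-connected if the $V_i$ are $k$-connected. It identifies $\pi_*\mathbb D_nL^r_m(V)$ with $\pi_*\mathbf L_n(V)\otimes\Lambda^s$ when $m=np^s$. For other $m$ this group is zero.

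**(K2)** [K, §8.2] A basis of $\pi_*\mathbf L_{p^h}(\Sigma^j\mathbb F_p)$ consists of the $Q_J\iota_j$ with $J$ ascending of length $h$ and $a_1>(p-1)j$.

**(K3)** [K, §§8.1–8.2] We have $d(\iota_j\otimes\nu_a)=Q_a\iota_j\otimes1$. If $b\le pa$, then
$$d(\iota_j\otimes\nu_a\nu_b)-Q_a\iota_j\otimes\nu_b$$
is a linear combination of terms $Q_{a'}\iota_j\otimes\nu_{b'}$ satisfying (II).

**(K4)** (Leibniz rule; [K, §§5.2, 8.3].) There are right $\Lambda$-linear maps $T_a=\mathbb D_p(\nu_a)_*$ such that
$$d(\iota_j\otimes\nu_a\nu)=Q_a\iota_j\otimes\nu+T_a\,d(\iota_{j+a}\otimes\nu).$$

**(K5)** [K, §8.2] If $d(\iota_0\otimes\nu)=\sum_a Q_a\iota_0\otimes\nu^{(a)}$, then $d(x\otimes\nu)=\sum_aQ_ax\otimes\nu^{(a)}$ for every $x\in\pi_*\mathbf L_{p^h}(\Sigma^j\mathbb F_p)$.

## 3. Differentiating the lower central series

The following proposition also specifies the identification $H_*X_h\cong\pi_*\mathbf L_{p^h}(\Sigma^l\mathbb F_p)$ used in Theorem 1. It is the one sending group commutators to Lie brackets.

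**Proposition 3.1.** *Let $n\ge1$ and $V=\widetilde{\mathbb F}_pK$. There is a natural isomorphism $u_*:H_*\mathbb D_nG(K)\cong\pi_*\mathbf L_n(V)$ and an equivalence of towers*
$$\{A_m\wedge\mathbb D_nG(K)\}_{m\ge1}\simeq\{\mathbb D_nG_{mn}(K)\}_{m\ge1}.$$
*For $m=p^s$, the induced map $B_m\wedge\mathbb D_nG(K)\to\mathbb D_nL_{mn}(K)$ is $u_*\otimes1$ on homotopy groups, under the identifications of §2.2 and (K1).*

*Proof.* We work with functors of $K_1,\dots,K_n$. Call a natural map a *near-equivalence* if, for some constant $c$, it is $((n+1)k-c)$-connected whenever all $K_i$ are $k$-connected. A near-equivalence induces an equivalence of multilinearizations.

Recall that $\mathbb D_n\Phi$ is obtained by multilinearizing $\mathrm{cr}_n\Phi$, restricting to the diagonal and taking homotopy orbits. For our group-valued functors, $\mathrm{cr}_n\Phi$ is the intersection of the kernels of the $n$ projections
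$$\Phi(K_1\vee\dots\vee K_n)\to\Phi\Big(\bigvee_{j\ne i}K_j\Big),$$
because these projections have compatible sections. For the same reason $\mathrm{cr}_n$ preserves short exact sequences.

*Step 1: the map $u$.* Let $C=\mathrm{cr}_nG$ and $V_i=\widetilde{\mathbb F}_pK_i$. Since $\mathrm{cr}_nL_m=0$ for $m<n$, we have $C=\mathrm{cr}_nG_n$. Thus $C$ projects to
$$W=\mathrm{cr}_nL_n=\mathrm{Lie}_n\otimes V_1\otimes\dots\otimes V_n.$$
Extend this projection linearly to $u:\widetilde{\mathbb F}_pC\to W$. The map $u$ is symmetric in the variables.

By the Hilton–Milnor theorem, the basic commutators containing each variable exactly once give a near-equivalence
$$\bigvee_{(n-1)!}K_1\wedge\dots\wedge K_n\to C.$$
Applying $\widetilde{\mathbb F}_p$ to this map and composing with $u$ gives an isomorphism. It follows that:

- $C$ is $(nk-c)$-connected for some constant $c$;
- $u$ is a near-equivalence;
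- the map from $\Sigma^\infty C$ to the spectrum-valued multilinearization $\mathbf C$ of $C$ is a near-equivalence, and $\mathbf C$ is connective.

Hence $u$ induces a symmetric equivalence $H\mathbb F_p\wedge\mathbf C\simeq W$. Homotopy orbits on the diagonal give $u_*$.

*Step 2: a map of towers.* Since $C$ is a group, there is an evaluation homomorphism $GC\to C$. The inclusions $C\subset\Gamma_n$ and $\Gamma_m\Gamma_n\subset\Gamma_{mn}$ show that it restricts to a symmetric map of towers
$$\rho_m:G_mC\to\mathrm{cr}_nG_{mn}.$$
On successive quotients we obtain
$$L^r_m(\widetilde{\mathbb F}_pC)\to\mathrm{cr}_n(G_{mn}/G_{mn+n})\to\mathrm{cr}_nL_{mn}. \tag{3.1}$$
This composite is $\ell\circ L^r_m(u)$. Indeed, both are components of restricted Lie homomorphisms that agree on generators.

The functor $L^r_m$ preserves the connectivity of maps [DP]. So (3.1) is a near-equivalence by (K1). Its second arrow is also a near-equivalence, since (K1) shows that $0\to\mathrm{cr}_nL_j$ is one when $n\nmid j$. Therefore its first arrow is a near-equivalence.

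The map $\rho_1$ is left inverse to $C\to GC$. The latter is a near-equivalence by Freudenthal's theorem, since $2n\ge n+1$. By induction and the five lemma, every $\rho_m$ is a near-equivalence.

*Step 3: multilinearizing the source.* For $j$-connected $Y$, the linearization map $G_mY\to\Omega^\infty(A_m\wedge Y)$ is $(2j-c_m)$-connected for some constant $c_m$. This follows by induction on $m$ from Freudenthal's theorem for $G$ and the suspension theorem for $L^r_m$ ([DP]; [K, §2.2]). Consequently
$$G_mC\to\Omega^\infty(A_m\wedge C)\to\Omega^\infty(A_m\wedge\mathbf C)$$
are near-equivalences. They are symmetric, compatible in $m$, and compatible with the analogous maps for $L_m$.

So the multilinearization of $G_mC$ is $A_m\wedge\mathbf C$. Multilinearizing $\rho_m$ and taking homotopy orbits on the diagonal gives the equivalence of towers. The last assertion follows from the identification of (3.1) with $\ell\circ L^r_m(u)$. ∎

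**Proof of Theorem 1.** Evaluate all functors at $S^l$. Let $\Phi$ be any $G_m$ or $G_m/G_{m'}$.

By (K1), $\mathbb D_nL_j\simeq*$ when $n\nmid j$. Proposition 3.1 therefore gives
$$\mathbb D_nG_j\simeq A_{\lceil j/n\rceil}\wedge\mathbb D_nG.$$
Thus $\mathbb D_n\Phi$ is connective. By [AM] it is contractible unless $n$ is a power of $p$.

Let $n=p^h$, and let $P_{[n,i]}\Phi$ be the fibre of $P_i\Phi\to P_{n-1}\Phi$. The intermediate layers vanish, so $\pi_tP_{[n,pn-1]}\Phi\cong\pi_t\mathbb D_n\Phi$ for $t\ge1$. The fibre sequence of loop spaces
$$\Omega^\infty\mathbb D_{pn}\Phi\to P_{[n,pn]}\Phi\to P_{[n,pn-1]}\Phi \tag{3.2}$$
now gives a homomorphism, natural in $\Phi$,
$$\Delta_\Phi:\pi_t\mathbb D_{p^h}\Phi\to\pi_{t-1}\mathbb D_{p^{h+1}}\Phi .$$
For $t\le0$ the target is zero, and we put $\Delta_\Phi=0$.

Apply (3.2) to the short exact sequence $G_{p^{w+1}}\to G_{p^w}\to G_{p^w}/G_{p^{w+1}}$. This gives a $3\times3$ diagram of fibre sequences. In such a diagram the two composites of connecting homomorphisms $\pi_t\to\pi_{t-2}$ are negatives of one another for $t\ge2$. For $t<2$ both composites have zero target.

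Hence the $\Delta_\Phi$ map the exact couple of $\{\mathbb D_{p^h}G_{p^w}\}_w$ to that of $\{\mathbb D_{p^{h+1}}G_{p^w}\}_w$. They anticommute with the connecting map and commute with the other two structure maps. They therefore induce maps on all pages, anticommuting with the differentials and compatible with the filtered abutments.

By Proposition 3.1, the first tower is constant for $w\le h$. From there on it is the Adams tower of $X_h$, with $s=w-h$. So keeping $w$ fixed lowers $s$ by one.

On the abutment the map is $\Delta_G=\Delta$. By (K1), the projection $G_{p^w}/G_{p^{w+1}}\to L_{p^w}$ induces an equivalence on every $\mathbb D_{p^h}$. On $E_1$ the map is therefore $\Delta_{L_{p^w}}$. This is Konovalov's $d$, by §2.3 and the last assertion of Proposition 3.1. ∎

## 4. The leading term of $d$

Let $U=(u_1,\dots,u_m)$ and $U'$ be words of the same length and the same sum. Call $U'$ *higher* than $U$, written $U'\succ U$, if
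$$\sum_kR^{\,u'_k/p^k}>\sum_kR^{\,u_k/p^k}\quad\text{for all large real }R.$$
Equivalently, sort the numbers $u_k/p^k$ in decreasing order and compare lexicographically. This is a strict partial order on a finite set. It has two evident properties.

- Replacing a block of consecutive letters by a higher block gives a higher word.
- Each of (I) and (II) implies $(a',b')\succ(a,b)$.

**Lemma 4.1.** *For all letters $a,b$, the element*
$$T_a(Q_b\iota_{j+a})=d(\iota_j\otimes\nu_a\nu_b)-Q_a\iota_j\otimes\nu_b$$
*is a linear combination of terms $Q_{a'}\iota_j\otimes\nu_{b'}$ with $a'+b'=a+b$ and $b'>pa$. In each term either $(a',b')\succ(a,b)$, or $(a',b')=(a,b)$ and $b>pa$.*

*Proof.* The equality follows from (K3) and (K4). If $b\le pa$, the assertion is (K3).

If $b>pa$, the subtracted term is of the allowed form. Expand $\nu_a\nu_b$ by (Λ) into admissible pairs $(a',b')$ satisfying (I), and apply (K3). This produces those pairs, and still higher pairs $(a'',b'')$ with $b''>pa'\ge b>pa$. ∎

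**Lemma 4.2.** *Let $I=(b,I')$ be admissible. Then $d(\iota_j\otimes\nu_I)-Q_b\iota_j\otimes\nu_{I'}$ is a linear combination of terms $Q_c\iota_j\otimes\nu_U$ with $(c,U)\succ I$.*

*Proof.* Use induction on the length of $I$, for all $j$ at once. Length one is (K3).

By (K4), the difference is $T_b\,d(\iota_{j+b}\otimes\nu_{I'})$. By induction, $d(\iota_{j+b}\otimes\nu_{I'})$ involves only the word $I'$ and higher words.

By Lemma 4.1 and $\Lambda$-linearity, $T_b$ prefixes $b$ to each such word and then fixes or raises the first two letters. On the word $I'$ it raises them strictly, because $I$ is admissible. ∎

For the rest of this section and in §5, take $l=0$. Write $[J|I]=Q_J\iota_0\otimes\nu_I$, and compare these symbols by their concatenated words $JI$.

Call a symbol *basic* if $J$ is ascending with positive letters and $I$ is admissible. The basic symbols form a basis of $\bigoplus_hE_1(X_h)$. For a symbol in $E_1^{s,t}(X_h)$, the sum of the letters is $t+h$.

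Repeated use of (Λ) and (Q) shows:
$$\text{a nonbasic symbol is a linear combination of higher basic symbols.} \tag{4.1}$$
Lemma 4.2 and (K5) show that, for a basic symbol,
$$d[J\,|\,b,I']=[J,b\,|\,I']+\text{higher terms},\qquad d[J|\varnothing]=0. \tag{4.2}$$

## 5. The circle

### 5.1 The reverse differential

The module $H^*H\mathbb Z=\mathcal A/\mathcal A\beta$ has as a basis the $\mathcal P_J$ with $J$ ascending and with positive letters. Let $e_J$ be the dual basis, and let $N_h$ be the span of the $e_J$ of length $h$. Nakaoka's theorem [Na] says that $H_*SP^{p^h}(\mathbb S)$ embeds as $\bigoplus_{i\le h}N_i$. In particular $H_*Z_h=N_h$.

Adem relations never lengthen a word, so $N_h\mathcal P_b\subset N_h\oplus N_{h-1}$. The differential (2.1) for $H\mathbb Z$ therefore splits as $\delta+\kappa$. Here $\delta$ is the differential for the spectra $Z_h$, and
$$\kappa:N_h\otimes\Lambda^s\to N_{h-1}\otimes\Lambda^{s+1}$$
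is right $\Lambda$-linear. From $(\delta+\kappa)^2=0$ we get $\kappa^2=0$ and $\kappa\delta=-\delta\kappa$.

On $E_2$, the map $\kappa$ is the connecting homomorphism for the cofibre sequence
$$Z_{h-1}\to SP^{p^h}/SP^{p^{h-2}}\to Z_h,$$
which is short exact in homology. (For $h=1$ the middle term is $SP^p$.) By the geometric boundary theorem [R, Theorem 2.3.4], $\kappa$ induces maps on all later pages. On $E_\infty$ it is, up to sign, the associated graded map of $\partial$.

Let $J=(J^-,a)$. The coefficient of $e_{J'}\otimes\nu_b$ in $\kappa(e_J)$ is, up to sign, the coefficient of $\mathcal P_J$ in $\mathcal P_{(J',b)}$. Each application of (A) either shortens a word or lowers it. Therefore
$$\kappa(e_J\otimes\nu)=\pm e_{J^-}\otimes\nu_a\nu+\sum_{(J',b)\succ J}c_{J',b}\;e_{J'}\otimes\nu_b\nu \tag{5.1}$$
for some scalars $c_{J',b}$.

To compare (4.2) with (5.1), we need an equivalence $\Sigma^{-2h}Z_h\simeq X_h$ that respects leading terms. We construct one next.

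### 5.2 Comparing the bases

**Lemma 5.1.**

1. *If $x\in H_*X_h$ and $a+1\le(p-1)(|x|+2h)$, then $Q_ax=0$.*
2. *If $y=e\mathcal P_b$ is nonzero in $H_*Z_h$, then $b+1\le(p-1)|y|$.*

*Proof.* Allow the entry $-1$ in words, and put
$$\varepsilon_k(J)=(a_k+1)-(p-1)\sum_{i<k}(a_i+1).$$
Call $J$ *steep* if all $\varepsilon_k(J)>0$. A steep word does not contain $-1$.

The congruence condition on letters gives
$$b>pa\iff b+1\ge p(a+1). \tag{5.2}$$
This also holds if an entry is $-1$.

Suppose $J$ and $J'$ differ only in positions $k,k+1$, where they have pairs $(a,b)$ and $(a',b')$ with the same sum. Their other $\varepsilon_i$ agree, and
$$\begin{aligned}
\varepsilon_{k+1}(J)-\varepsilon_k(J)&=(b+1)-p(a+1),\\
\varepsilon_{k+1}(J)-\varepsilon_k(J')&=(b'+1)-p(a+1),\\
\varepsilon_{k+1}(J')-\varepsilon_k(J)&=(b+1)-p(a'+1).
\end{aligned}$$
The first identity shows that ascending words of letters are steep.

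Under (I) we get $\varepsilon_{k+1}(J)\ge\varepsilon_k(J')$ and $\varepsilon_k(J)>\varepsilon_{k+1}(J')$. Under (II) we get $\varepsilon_k(J)>\varepsilon_{k+1}(J)\ge\varepsilon_k(J')$. In both cases, if $J'$ is steep then so is $J$.

For (1), take $x=Q_J\iota_0$. The hypothesis implies that $(J,a)$ is not steep. Relation (Q) replaces nonsteep words by nonsteep words. So no basis element occurs in the expansion of $Q_ax$.

For (2), suppose $b+1>(p-1)|y|$. Let $\mathcal P_J$ be a basis element of length $h$ and degree $|y|$. Then $(J,b)$ is steep. Relation (A) replaces steep words by steep words, and so never shortens them. Thus $\mathcal P_b\mathcal P_J$ involves only basis elements of length $h+1$. It follows that $\langle y,\mathcal P_J\rangle=0$ for every such $J$, so $y=0$. ∎

**Proposition 5.2.** *There are equivalences $\Sigma^{-2h}Z_h\simeq X_h$ whose maps $\theta_h$ on homology satisfy*
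$$\theta_h(e_J)=\pm Q_J\iota_0+\text{higher terms}.$$

*Proof.* Define $\theta_0(e_\varnothing)=\iota_0$. Given $\theta_h$, put
$$\Psi=d\circ(\theta_h\otimes1)\circ\kappa:\ H_*Z_{h+1}\otimes\Lambda^s\to H_*X_{h+1}\otimes\Lambda^s,$$
and let $\theta_{h+1}$ be its component with $s=0$. The leading-term formula follows inductively from (5.1), (4.2) and (4.1). In particular each $\theta_h$ is bijective.

*The maps are $\mathcal A$-linear.* Assume this for $\theta_h$. Its degree is even, so $\theta_h\otimes1$ commutes with $\delta$. Both $\kappa$ and $d$ anticommute with $\delta$, the latter by Theorem 1. Hence $\Psi$ commutes with $\delta$.

Let $e\in H_*Z_{h+1}$ and $y=e\mathcal P_b$. We claim that
$$\Psi(y\otimes\nu_b)=\theta_{h+1}(y)\otimes\nu_b. \tag{5.3}$$
We may assume $y\ne0$. Write $(\theta_h\otimes1)\kappa(y)=\sum_ax_a\otimes\nu_a$, so that $|y|=|x_a|+2h+a+1$.

By Lemma 4.1 and (K5), the difference between the two sides of (5.3) is a linear combination of terms $Q_{a'}x_a\otimes\nu_{b'}$ with $a'+b'=a+b$ and $b'>pa$. By Lemma 5.1(2) and (5.2),
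$$\begin{aligned}
a'+1&=(a+1)+(b+1)-(b'+1)\\
&\le(a+1)+(p-1)|y|-p(a+1)\\
&=(p-1)(|x_a|+2h).
\end{aligned}$$
So all these terms vanish by Lemma 5.1(1). This proves (5.3).

Now (2.1) and (5.3) give
$$\sum_b\pm\,\theta_{h+1}(e)\mathcal P_b\otimes\nu_b=\delta\Psi(e)=\Psi\delta(e)=\sum_b\pm\,\theta_{h+1}(e\mathcal P_b)\otimes\nu_b,$$
with the same signs on both sides. The $\mathcal P_b$ generate $\mathcal A$, so $\theta_{h+1}$ is $\mathcal A$-linear.

*The maps are realized.* Let $h\ge1$, and choose any equivalence $f:\Sigma^{-2h}Z_h\to X_h$ [AD]. Then $f_*^{-1}\theta_h$ is an $\mathcal A$-linear automorphism of $H_*Z_h$.

Let $E=(\mathbb Z/p)^h$. The spectrum $\Sigma^{-h}Z_h$ is a retract of $\Sigma^\infty BE$ [MP]. Every $\mathcal A$-linear endomorphism of $H^*BE$ is a linear combination of maps induced by endomorphisms of $E$ [AGM].

So $f_*^{-1}\theta_h$ is induced by a self-map of $Z_h$. This self-map is an equivalence, since it is a homology isomorphism of bounded below spectra of finite type. Compose it with $f$. ∎

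### 5.3 Proof of Theorem 2(a) and (b)

Use Proposition 5.2 to transport $\kappa$ to the spectra $X_h$. Formula (5.1) becomes, on basic symbols,
$$\kappa[J^-,a\,|\,I]=\pm[J^-\,|\,a,I]+\text{higher terms},\qquad\kappa[\varnothing|I]=0. \tag{5.4}$$

Consider a basic symbol $[J|I]$ whose letters have sum $n>0$. There is exactly one direction in which its bar can be moved by one place to give another basic symbol:

- If $J$ is empty, the bar moves right. The first letter of $I$ is positive, since an admissible word beginning with $0$ has sum zero.
- If $I$ is empty, the bar moves left.
- Otherwise let $a$ and $b$ be the letters just before and just after the bar. It moves right if $b>pa$, and left if $b\le pa$.

By (4.1), (4.2) and (5.4), the operator $\phi=d\kappa+\kappa d$ therefore satisfies
$$\phi[J|I]=\pm[J|I]+\text{higher terms}.$$
So $\phi$ is an automorphism of each finite-dimensional space $E_1^{s,n-h}(X_h)$.

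For $1\le r\le\infty$, write $E_r$ as the quotient of the subspace of $r$-cycles in $E_1$ by the subspace of $r$-boundaries. The map $d$ preserves these subspaces by Theorem 1, and $\kappa$ preserves them by §5.1. Hence so does $\phi$. By finite dimensionality, $\phi$ is bijective on both subspaces, and thus on $E_r$.

Since $d^2=\kappa^2=0$, the map $\phi$ commutes with $d$ and $\kappa$. If $dx=0$ in $E_r$, then $x=d(\kappa\phi^{-1}x)$. If $\kappa x=0$, then $x=\kappa(d\phi^{-1}x)$. Both complexes are therefore exact on every page.

For fixed $n>0$, the groups $\pi_{n-h}X_h$ are finite, and almost all are zero. They form a complex under $\Delta$, and also under $\partial$. The subcomplexes $\{F^{w-h}\pi_{n-h}X_h\}_h$ give a finite filtration of either complex. Its quotients are the exact $E_\infty$-complexes. By descending induction on $w$, each of these subcomplexes is exact. ∎

For $h\ge1$ every basic symbol has positive sum. So the $d$-complex of the circle is exact at every $h\ge1$.

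## 6. Higher spheres

**Proof of Theorem 2(c).** Let $l>0$, and let $a=(p-1)(l+2)-1$ be the least letter greater than $(p-1)l$. The spectrum $X_1$ is the $(l-1)$-fold suspension of the stunted $B\Sigma_p$ with bottom cell in dimension $a$. It has one cell $Q_b\iota_l$ for each letter $b\ge a$.

We use two classical facts about Ext for the sphere [Ad, Liu]. The positive stems in which $\operatorname{Ext}^1$ is nonzero have the form $qp^k-1$. The odd stems in which $\operatorname{Ext}^2$ is nonzero have the form $qp^k-1$ or $2q-1$.

Suppose first that $a$ is not of the form $qp^k-1$. The bottom class $Q_a\iota_l$ is nonzero on every page. It is a $d$-cycle because it has filtration zero. For $r\ge2$ it is not a $d$-boundary, because $\operatorname{Ext}^1$ vanishes in stem $a$.

Now suppose $a=qp^k-1$. Since $l>0$, we have $k\ge1$. The bottom two cells of $X_1$ form a mod $p$ Moore spectrum. The element of order $p$ in stem $q-1$ on its top cell lifts to this Moore spectrum. Such a lift is detected by
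$$z=Q_{a+1}\iota_l\otimes\nu_{q-1}.$$
So $z$ is a permanent cycle for $X_1$.

It is not a $\delta$-boundary. The only possible source is a multiple of $Q_{a+q+1}\iota_l$, whose differential has a nonzero Bockstein term $Q_{a+q}\iota_l\otimes\nu_0$. As $z$ has filtration one, it is nonzero on every page.

We have $dz=0$, since by (K2) every basis word for $H_*X_2$ has sum greater than $a+pa\ge a+q$. Finally, $\operatorname{Ext}^2$ vanishes in stem $a+q=q(p^k+1)-1$. So $z$ is not a $d$-boundary for $r\ge2$. ∎

Together with Konovalov's theorem for $r=1$, this completes the proof of Theorem 2.

**Proof of Theorem 3.** Give $E_1^s(X_h)$ total degree $s+2h$. By Theorem 1, $\delta+d$ is a differential of degree one on $\bigoplus_hE_1(X_h)$. Only finitely many pairs $(h,s)$ occur in each total degree.

Filter this complex by $s+h$. The associated graded differential is $d$. Konovalov's theorem then shows that the inclusion of $\Lambda(l+1)$ is a quasi-isomorphism. The homology of $\Lambda(l+1)$ is the unstable Adams $E_2$-term of $S^{l+1}$ [BC, W].

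Filtering instead by $h$ gives the stated spectral sequence. For $l=0$ it degenerates at $\mathcal E_2$ by Theorem 2(a).

Now let $p=2$ and $l=1$. Write lambda monomials as strings of indices, so that $6233=\lambda_6\lambda_2\lambda_3\lambda_3$. Recall that
$$\delta\lambda_n=\sum_{j\ge1}\binom{n-j}{j}\lambda_{n-j}\lambda_{j-1}.$$
The class $d_0$ is represented by $z=6233+4433+2453$. Also $h_1d_0\ne0$, and Ext vanishes in stem $13$ (see [T]). Direct expansion gives
$$\begin{aligned}
\lambda_1z&=43233+34233+23433+12453,\\
\delta(4633+3553)&=43233+34233+23433+24333.
\end{aligned}$$
Thus $h_1d_0$ is represented by $x=24333+12453$.

For an admissible word $(b,I')$, the element $d(\iota_1\otimes\lambda_b\lambda_{I'})$ equals $Q_b\iota_1\otimes\lambda_{I'}$ plus terms involving $Q_c\iota_1$ with $c<b$ [K, §8.3]. Since $Q_c\iota_1=0$ for $c\le1$, we get
$$d(\iota_1\otimes x)=Q_2\iota_1\otimes4333.$$
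This is a cycle of stem $13$ on the bottom cell of $X_1$, so it is a $\delta$-boundary. Hence $\mathbf d_1(h_1d_0)=0$.

Next we check that $\Lambda(2)$ has no nonzero cycle of length $5$ and stem $15$. A basis in this bidegree consists of the twelve monomials $\lambda_1y$ with $y$ as below. We have $\delta(\lambda_1y)=\lambda_1\delta y$. The table gives the lexicographically largest admissible term of $\delta y$.

| $y$ | leading term | $y$ | leading term |
|---|---|---|---|
| 1247 | 12361 | 2435 | 24331 |
| 2246 | 22450 | 2444 | 24430 |
| 2336 | 23350 | 2453 | 22333 |
| 2345 | 23431 | 2462 | 24610 |
| 2354 | 23530 | 2471 | 23611 |
| 2363 | 23521 | 2480 | 24700 |

These leading terms are distinct, and they remain admissible after prefixing $1$. So $\delta$ is injective in this bidegree.

Therefore $h_1d_0$ is not in the image of $H(\Lambda(2))$, and it must support some $\mathbf d_k$ with $k\ge2$. For $k>3$ the target has negative filtration. For $k=3$ the target is a subquotient of $H_{15}X_3$. This group is zero, because the bottom class $Q_{11}Q_5Q_2\iota_1$ has degree $16$. Hence $\mathbf d_2(h_1d_0)\ne0$. ∎

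This example was suggested by Toda's class $\bar\varepsilon_3$, whose Hopf invariant is stably trivial. Behrens [Be2] relates such Hopf invariants to long differentials in the topological Goodwillie spectral sequence.
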